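# A short proof of the Bavard–Walker theorems on weights and quasimorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a surface with an isolated puncture $p$. Bavard and Walker proved that every mapping class acting loxodromically on the loop graph of $(S,p)$ has a power with Morse–Smale dynamics on the circle of directions at $p$. They deduced that a subgroup containing two loxodromics of different weights has an infinite-dimensional space of nontrivial quasimorphisms. We give a short proof of both theorems, including the description of the Gromov boundary on which they rest.

## 1. Introduction

Let $S$ be a connected orientable surface without boundary, of infinite type or of negative Euler characteristic, with an isolated puncture $p$. Let $\operatorname{MCG}(S;p)$ be the group of isotopy classes of homeomorphisms fixing $p$. Give $S$ a complete hyperbolic metric of the first kind, for example by gluing pairs of pants whose cuffs have length $1$ or are cusps.

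The oriented geodesics coming out of the cusp $p$ form a circle $\mathbb T$, the boundary of the *conical cover*. The group $\operatorname{MCG}(S;p)$ acts on $\mathbb T$ by homeomorphisms. We use the following terms.

- A *ray* is a point of $\mathbb T$ whose geodesic does not cross itself. A *loop* is a ray that ends at $p$.
- Two rays are *disjoint* if they do not cross transversely. In particular, a ray is disjoint from itself.
- The *completed ray graph* $\mathcal R$ has the rays as vertices, with edges between distinct disjoint rays. The *loop graph* $L$ is the subgraph spanned by the loops.
- A ray is *high-filling* if its component in $\mathcal R$ contains no loop.

Our loops are oriented. Forgetting orientations changes distances by at most $1$, and affects none of the statements below.

We prove three theorems of Bavard and Walker. Numbering in [BW2] refers to the arXiv version of June 2018.

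**Theorem A** ([BW2, Theorems 5.4.1, 6.3.1, 6.6.1]). *The graph $L$ is connected and hyperbolic. There is an equivariant, continuous, closed surjection $F$ from the set of high-filling rays, topologized as a subset of $\mathbb T$, onto $\partial L$. Its fibres $C(\xi)=F^{-1}(\xi)$ are exactly the components of $\mathcal R$ containing no loop, and each is a clique. Thus $\partial L$ is homeomorphic to the space of these cliques.*

For a loxodromic $h$ with attracting and repelling points $h^\pm\in\partial L$, put $C^\pm(h)=C(h^\pm)$.

**Theorem B** ([BW2, Theorem 7.1.1]). *If $h\in\operatorname{MCG}(S;p)$ is loxodromic, then $C^+(h)$ and $C^-(h)$ are finite and alternate around $\mathbb T$. Some positive power of $h$ has fixed set exactly $C^+(h)\cup C^-(h)$ in $\mathbb T$. The points of $C^+(h)$ are attracting and those of $C^-(h)$ are repelling.*

The common cardinality of $C^\pm(h)$ is the *weight* $w(h)$. Write $\widetilde Q(G)$ for the space of quasimorphisms $G\to\mathbb R$ modulo bounded functions and homomorphisms. The main theorem is the following.

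**Theorem C** ([BW2, Theorem 9.1.1]). *If $G\le \operatorname{MCG}(S;p)$ contains loxodromics $g,h$ with $w(g)\ne w(h)$, then $\widetilde Q(G)$ is infinite-dimensional.*

### Previous work

Hyperbolicity of $L$ is due to Bavard [Ba] for the plane minus a Cantor set, and to Aramayona–Fossas–Parlier [AFP] in general. Both use the unicorn arcs of Hensel–Przytycki–Webb [HPW]. The boundary was described in [BW1, BW2], using Pho-On's infinite unicorn paths [P]. Abbott, Bar-Natan and Vadnere [ABV, §1.1] report a small gap in the surjectivity part of that description. Chen fills it in their appendix, using the Bavard–Walker machinery.

I know of no other proof of Theorems B and C in full generality. Rasmussen [R] gives a different criterion for infinite-dimensional bounded cohomology. It requires an element that is pseudo-Anosov on a finite-type subsurface, and its proof uses the Bavard–Walker theory.

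### What is new

The contribution is the proof. The argument of [BW1, BW2] constructs an equator on $S$, codes rays by their equator crossings, classifies $k$-filling rays, compares the metrics of $L$ and $\mathcal R$, and develops infinite unicorn paths. We need none of these steps. Three arguments replace them.

1. We use only the *set* of unicorns of two rays, and ask whether it is bounded. Surjectivity of $F$ then follows from a single slim triangle (Proposition 4(iii)).
2. We do not prove that loops approximate a high-filling ray from both sides. It suffices to find one loop between any two high-filling rays, and this follows from a quadratic inequality (Lemma 3).
3. The graph of $F$ is closed by construction. This replaces the estimates on neighbourhoods of quasi-axes in [BW2, §9.2].

The unicorn surgeries come from [HPW]; their use for rays follows [P, BW1]. Lemma 3 is a weak form of McShane's description of the gaps between simple geodesics [M]. The interval argument in §5, and the idea of comparing alternating points in §6, are Bavard and Walker's.

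No result of [BW1, BW2] is assumed. Beyond standard facts on hyperbolic surfaces and Gromov-hyperbolic spaces, we quote only the two general criteria stated in §2.

## 2. Preliminaries

### Coordinates

Write $S=\mathbb H^2/\Gamma$ in the upper half-plane model, with $\infty$ a lift of $p$ whose stabilizer is generated by $z\mapsto z+1$. Then $\mathbb T=\mathbb R/\mathbb Z$. A real number $x$ represents the projection of the vertical line $\tilde x$ from $\infty$ to $x$. Since the metric is of the first kind, the set $\Gamma\infty$ of lifts of $p$ is dense in $\partial\mathbb H^2$.

Two geodesics cross exactly when they have lifts with linked endpoints. This is an open condition on $\mathbb T\times\mathbb T$. Hence the set of rays is compact, and disjointness is a closed relation.

We recall the action on $\mathbb T$. A homeomorphism fixing $p$ has a lift that permutes $\Gamma\infty$ and fixes $\infty$. This permutation preserves or reverses cyclic order, since the order of three lifts of $p$ can be read from an embedded tripod joining them. By density it extends to a homeomorphism of $\partial\mathbb H^2$ normalizing $\Gamma$. The induced homeomorphism of $\mathbb T$ preserves crossing, rays and loops.

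### Two quoted results

**Hyperbolicity criterion** (Masur–Schleimer; Bowditch [Bo, Proposition 3.1]). *Let $X$ be a connected graph and $M\geq0$. Suppose that each pair of vertices $a,b$ is assigned a connected subgraph $X_{ab}$ containing them, such that:*

- *$X_{ab}$ has diameter at most $M$ in $X$ whenever $d(a,b)\le1$;*
- *$X_{ab}$ lies in the $M$-neighbourhood of $X_{ac}\cup X_{cb}$ for all $a,b,c$.*

*Then $X$ is hyperbolic, and $X_{ab}$ is at uniformly bounded Hausdorff distance from any geodesic from $a$ to $b$.*

Next, let a group $G$ act by isometries on a hyperbolic graph, and let $g,h\in G$ be loxodromics with oriented quasi-axes $A_g,A_h$. They are *independent* if they have no common fixed point at infinity. Write $g\sim h$ if there is a constant $B$ such that elements of $G$ map arbitrarily long segments of $A_g$ into the $B$-neighbourhood of $A_h$, respecting orientation.

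**Quasimorphism criterion** (Bestvina–Fujiwara [BF, Theorem 1]). *If $G$ contains independent loxodromics $g\not\sim h$, then $\widetilde Q(G)$ is infinite-dimensional.*

The proof of Theorem C in [BW2] uses this same criterion.

## 3. Three lemmas on rays

A *unicorn* of two rays $x,y$ is an arc $x'\cup y'$, where $x'$ and $y'$ are initial segments of $x$ and $y$ that meet only at their common endpoint. We require $x$ and $y$ to cross at this endpoint, which we call the *corner*.

A unicorn is embedded, and each of its lifts has two distinct ideal endpoints. It therefore straightens to a loop. Define

- $P(x,y)$: the set of loops obtained in this way, with both orientations;
- $P[x,y]=P(x,y)\cup\{x,y\}$;
- $D(x)$: the set of loops disjoint from $x$.

Throughout, $d$ is the metric of $L$, and $N(\cdot)$ denotes the closed $1$-neighbourhood in $L$.

We use the following observation, which we call *pushing off*. Let $c$ be a loop or unicorn. Suppose that a ray or unicorn $z$ consists of one or two end segments of $c$, together with a path that otherwise misses $c$. Push each end segment slightly to the side on which that path leaves $c$. This makes $z$ miss $c$ without changing the endpoints of its lifts. So the geodesic representatives of $z$ and $c$ are disjoint.

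**Lemma 1.** *Let $x,y,z$ be rays and $a$ a loop.*

1. *$P(x,y)$ is nonempty if and only if $x$ and $y$ cross.*
2. *Each $c\in P(x,y)$ belongs to $P(x_1,y_1)$ for all rays $x_1,y_1$ sufficiently close to $x,y$ in $\mathbb T$.*
3. *$P(x,y)\subset D(z)\cup N\big(P(x,z)\cup P(z,y)\big)$.*
4. *If $a,y$ have finitely many unicorns, then $P[a,y]$ spans a connected subgraph of $\mathcal R$. If they have infinitely many, then $y$ is a limit in $\mathbb T$ of loops in $P(a,y)$.*

*Proof.* Distinct rays begin as distinct vertical lines in the cusp. Thus initial segments of crossing rays meet in finitely many points.

(1) If $x,y$ cross, take their initial segments up to a crossing, and cut both at the first point where the segment of $x$ meets that of $y$. The converse is immediate.

(2) Extend the two segments of the unicorn slightly past the corner. The extended segments meet exactly once, transversely. This persists under a small perturbation, since in the cusp they remain distinct vertical lines and the remaining pieces are compact. A lift of the unicorn runs from $\infty$ along $\tilde x$, and then backwards along some $\gamma\tilde y$ to $\gamma\infty$. The perturbed unicorn has the same $\gamma$, and so gives the same loop.

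(3) We may assume $z\ne x,y$. Let $c=x'\cup y'$ be a unicorn. If $z$ misses $c$, then the corresponding loop lies in $D(z)$.

Otherwise, let $q$ be the first point of $z$ on $c$. After exchanging $x$ and $y$ if necessary, $q\in x'$ and $z$ crosses $x$ at $q$. Indeed, if $z$ is tangent to one of the two segments at $q$, then it is that ray traversed backwards; so $q$ is the corner, and we use the other segment. The initial segments of $z$ and $x$ ending at $q$ now form a unicorn, which can be pushed off $c$.

(4) We may assume that $a,y$ cross. Let $c=a'\cup y'$ be a unicorn, or let $c=a'=a$ with $y'$ empty. Continue along $y$ beyond $y'$.

If $y$ never meets $a'$ again, then $y$ can be pushed off $c$. Otherwise, the next meeting point is the corner of a unicorn with a longer $y$-segment, and this unicorn can be pushed off $c$. If there are finitely many unicorns, repeating this step connects every element of $P[a,y]$ to $y$.

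If there are infinitely many unicorns, their corners determine infinitely many lifts of $a$ crossing $\tilde y$. These are semicircles of Euclidean diameter at most $1$, because they do not cross the vertical lifts of $a$. The lifts of $a$ are locally finite in $\mathbb H^2$, so these diameters tend to $0$. Each unicorn, oriented to start along $y$, is represented by an endpoint of its semicircle. These endpoints converge to $y$. ∎

**Lemma 2.** *For every ray $x$, any two loops in $D(x)$ are at distance at most $2$ in $L$.*

*Proof.* Let $a,b\in D(x)$. We may assume that they cross, in which case $x$ misses $a\cup b$. Let $W\subset\mathbb H^2$ be the complementary region of the preimage of $a\cup b$ that contains $\tilde x$. Near $\infty$, it is a vertical strip.

Start at $\infty$, descend one wall of the strip, and continue along $\partial W$. This walk projects to a walk around a face of the finite graph $a\cup b\cup\{p\}$ in $S\cup\{p\}$. So it reaches a lift $q$ of $p$ after finitely many edges. Stop the first time this happens.

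If $q=\infty$, the walk has returned along the other wall of the strip. It must then have crossed $\tilde x$, which is impossible. Hence $q\ne\infty$. Pushed slightly into the face, the projected walk is an embedded essential arc from $p$ to $p$ missing $a\cup b$. It straightens to a loop disjoint from both $a$ and $b$. ∎

**Lemma 3.** *Let $I\subset\mathbb T$ be a nonempty open arc whose endpoints are rays but not loops. Then $I$ contains a loop.*

*Proof.* Lift $I$ to an interval of $\mathbb R$. An element $\gamma\in\Gamma$ not fixing $\infty$ has the form
$$\gamma(s)=u+\frac{k}{v-s},\qquad u=\gamma\infty,\quad v=\gamma^{-1}\infty,\quad k>0 .$$
The line $\tilde s$ crosses $\gamma\tilde s$ exactly when $\gamma(s)$ is finite and $s$ lies strictly between $u$ and $\gamma(s)$. Equivalently,
$$0<(s-u)(v-s)<k. \tag{1}$$

By density, choose $\gamma$ with $u\in I$. Precomposing $\gamma$ with an integer translation, we may assume $v>u$. Then (1) holds just to the right of $u$. Thus $I$ contains a geodesic $t$ that crosses itself.

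Follow $t$ until it first meets its own past, and then return to $p$ along the earlier segment. This lasso becomes embedded when its return segment is pushed to one side. Its lift follows $\tilde t$ and then runs backwards along a translate crossing $\tilde t$. Rename $\gamma$ so that this translate is $\gamma\tilde t$, and let $u,v,k$ be the corresponding numbers. Then $u$ represents a loop, $v$ represents its reverse, and (1) holds at $s=t$.

In particular, $t$ lies between $u$ and $v$. As $s$ moves from $t$ to the nearer of $u,v$, the product in (1) decreases to $0$. So $s$ represents a self-crossing geodesic until it arrives at a loop. It never meets an endpoint of $I$, and hence that loop lies in $I$. ∎

## 4. The boundary

Two loops cross finitely many times. By Lemma 1(4), $P[a,b]$ therefore spans a connected subgraph of $L$ for all loops $a,b$. In particular, $L$ is connected.

By Lemma 1(1) and (3), these subgraphs satisfy the hyperbolicity criterion, since $D(z)=N(\{z\})$ when $z$ is a loop. Hence $L$ is hyperbolic, and $P[a,b]$ is uniformly Hausdorff close to a geodesic from $a$ to $b$.

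Fix a loop $o$ and write
$$(a|b)=\tfrac12\big(d(o,a)+d(o,b)-d(a,b)\big).$$
There is a constant $K$ such that, for all loops $a,b,c$,
$$\big|\,(a|b)-d(o,P[a,b])\,\big|\le K, \tag{2}$$
$$c\in N(P[o,a])\cap N(P[o,b])\ \Longrightarrow\ (a|b)\ge d(o,c)-K. \tag{3}$$
These are the standard estimates for geodesics in a hyperbolic space, with the constant enlarged.

Call a ray $x$ **deep** if $P(o,x)$ is unbounded in $L$. No loop is deep.

**Proposition 4.** *Let $x,y$ be rays.*

*(i) Suppose that $x$ is deep and $y$ is disjoint from $x$, allowing $y=x$. Then $y$ is deep, and $(a|b)\to\infty$ as loops $a,b$ tend to $x,y$ in $\mathbb T$.*

*(ii) If $x,y$ cross, then $(a|b)$ is bounded for loops $a,b$ sufficiently close to $x,y$.*

*(iii) If a sequence of loops $a_n$ converges to $x$ in $\mathbb T$, and also converges to a point of $\partial L$, then $x$ is deep.*

*Proof.* (i) Since $P(x,y)$ is empty, Lemma 1(3) gives
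$$P(o,x)\subset D(y)\cup N(P(o,y)).$$
The set $D(y)$ is bounded by Lemma 2. So there are loops $c\in P(o,x)$ arbitrarily far from $o$ and within distance $1$ of some $c'\in P(o,y)$. Hence $y$ is deep. For such a pair, Lemma 1(2) gives $c\in P(o,a)$ and $c'\in P(o,b)$ whenever $a,b$ are close enough to $x,y$. Now apply (3).

(ii) Choose $c\in P(x,y)$. For $a,b$ close enough to $x,y$, we have $c\in P(a,b)$. Then (2) gives $(a|b)\le d(o,c)+K$.

(iii) Suppose that $x$ is not deep. By Lemma 2, there is an integer $r\geq 0$ such that $P(o,x)\cup D(x)$ lies within distance $r$ of $o$. By (2), we can fix $m$ such that
$$d(o,P[a_m,a_n])>r+3\qquad\text{for all } n\ge m .$$
Every element of $P(a_m,x)$ belongs to $P(a_m,a_n)$ for large $n$, by Lemma 1(2). So all these elements, and $a_m$ itself, are at distance greater than $r+3$ from $o$.

Since $P[o,a_m]$ is connected, it contains a loop $c$ with $d(o,c)=r+2$. This loop is neither $o$ nor $a_m$, so Lemma 1(3) gives
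$$c\in D(x)\cup N(P(o,x))\cup N(P(a_m,x)).$$
The first two sets lie within distance $r+1$ of $o$. Every element of the third is at distance greater than $r+2$. This is a contradiction. ∎

**Proof of Theorem A.** We have already proved connectedness and hyperbolicity.

*The deep rays are the high-filling rays.* By Proposition 4(i), the deep rays form a union of components of $\mathcal R$. No loop is deep, so deep rays are high-filling.

Conversely, suppose that $x$ is not deep. By Lemma 1(4), either $x$ is connected to $o$ in $\mathcal R$, or it is a limit of loops joined to $o$ by paths of bounded length. In the second case, pass to a subsequence for which the paths have equal length and each of their vertices converges in $\mathbb T$. Disjointness is closed, so the limits form a path in $\mathcal R$ from $o$ to $x$, possibly with repeated vertices. Thus $x$ is not high-filling.

*The map $F$.* A deep ray $x$ is a limit of loops, by Lemma 1(4). By Proposition 4(i) with $y=x$, all sequences of loops tending to $x$ converge to the same point of $\partial L$. Call this point $F(x)$. In particular, it is the limit of the unicorns of $o$ and $x$, so $F$ is the map considered in [BW2].

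By Proposition 4(i) and (ii), $F(x)=F(y)$ exactly when $x,y$ are disjoint. Hence the fibres are the high-filling components of $\mathcal R$, and each is a clique. Proposition 4(iii) gives the characterization
$$x\in C(\xi)\iff\text{some sequence of loops tends to } x \text{ in }\mathbb T\text{ and to }\xi\text{ in }L\cup\partial L. \tag{4}$$
This shows that $F$ is equivariant. Since $\mathbb T$ is compact, it also shows that $F$ is onto.

*Topology.* By (4), the graph of $F$ is the intersection of $\mathbb T\times\partial L$ with the closure of $\{(a,a): a\text{ a loop}\}$ in the metrizable space $\mathbb T\times(L\cup\partial L)$. It is therefore closed, which means:
$$\text{if }\xi_n\to\xi\text{ and }x_n\in C(\xi_n),\text{ then every accumulation point of }(x_n)\text{ lies in }C(\xi). \tag{5}$$
By (5) and compactness of $\mathbb T$, each $C(\xi)$ is compact and $F$ is a closed map.

Finally, given a deep ray $x$ and $r>0$, Proposition 4(i) gives an open set $V\ni x$ in which any two loops have Gromov product at least $r$. Every deep $y\in V$ is a limit of loops in $V$. So $F(x)$ and $F(y)$ are represented by sequences whose Gromov products are at least $r$. This proves continuity. A continuous closed surjection is a quotient map, which gives the last assertion of the theorem. ∎

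## 5. Dynamics on the circle

**Proof of Theorem B.** By Theorem A, the sets $C^\pm=C^\pm(h)$ are nonempty, disjoint and $h$-invariant, and contain no loops. By (5) they are compact. For any loop $a$, we have $h^{\pm n}a\to h^\pm$ as $n\to+\infty$. Hence (4) gives:
$$\text{all accumulation points of }(h^{\pm n}a)_{n\ge0}\text{ in }\mathbb T\text{ lie in }C^\pm. \tag{6}$$

Call a component of $\mathbb T\setminus(C^+\cup C^-)$ *mixed* if it has one endpoint in each of $C^+$ and $C^-$. There are finitely many mixed arcs, since $C^+$ and $C^-$ are a positive distance apart. Every closed arc meeting both sets contains a mixed arc: take a pair of points, one from each set, that are closest along that arc.

Choose a positive power $f$ of $h$ that preserves the orientation of $\mathbb T$ and each mixed arc. Removing the mixed arcs leaves finitely many $f$-invariant closed arcs, possibly single points. Each such arc $J$ has its endpoints in $C^+\cup C^-$, and meets only one of the two sets.

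If $J$ contained a loop, then (6) would force it to meet both sets. So $J$ contains no loop, and by Lemma 3 it is a point. Thus $C^+\cup C^-$ is finite and every complementary arc is mixed. In other words, the two sets alternate.

Each mixed arc $I$ contains a loop $a$, again by Lemma 3. The sequence $(f^na)_{n\in\mathbb Z}$ is monotone in $I$. By (6), it runs from the endpoint in $C^-$ to the endpoint in $C^+$. The intervals between consecutive terms cover $I$, so every $f$-orbit in $I$ does the same. This is the asserted dynamics. ∎

## 6. Quasimorphisms

**Proof of Theorem C.** Assume $w(g)>w(h)$. A common fixed point $\xi\in\partial L$ would give $w(g)=|C(\xi)|=w(h)$, so $g$ and $h$ are independent. By the quasimorphism criterion, it suffices to show that $g\not\sim h$.

Suppose that $g\sim h$. Take $\phi_n\in G$ mapping segments of $A_g$, of lengths tending to infinity, into a fixed neighbourhood of $A_h$, respecting orientation. Precompose $\phi_n$ with a power of $g$ and postcompose it with a power of $h$, so that the midpoints of these segments and their images stay a bounded distance from $o$.

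The uniform quasi-geodesics $\phi_nA_g$ then follow $A_h$, in the same direction, for longer and longer on both sides of $o$. By the Morse lemma,
$$\phi_n(g^+)\to h^+\qquad\text{and}\qquad\phi_n(g^-)\to h^- .$$

Choose pairwise disjoint open arcs of $\mathbb T$ about the $2w(h)$ points of $C^+(h)\cup C^-(h)$. Let $U^\pm$ be the union of the arcs about $C^\pm(h)$. By equivariance, (5) and compactness of $\mathbb T$, for large $n$ we have
$$\phi_nC^+(g)\subset U^+\qquad\text{and}\qquad\phi_nC^-(g)\subset U^- .$$

Since $w(g)>w(h)$, some arc of $U^+$ contains two points of $\phi_nC^+(g)$. The sets $\phi_nC^+(g)$ and $\phi_nC^-(g)$ alternate, by Theorem B and because $\phi_n$ is a homeomorphism of $\mathbb T$. So that arc also contains a point of $\phi_nC^-(g)$. This contradicts $U^+\cap U^-=\varnothing$. ∎
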